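\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Epimorphisms with Noetherian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, dominion, Heyting algebra, Brouwerian algebra, K4-algebra, Esakia space, Beth definability.}

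\begin{abstract}
It is proved that, in every variety of Heyting algebras, Brouwerian algebras or K4-algebras, an epimorphism is surjective whenever its domain has no infinite ascending chain of prime filters (of open elements, in the modal case). Nothing is assumed about the co-domain. This strengthens the finite depth theorem of Bezhanishvili, Moraschini and Raftery, and extends it to transitive modal logics. The chain condition is also necessary, for each Heyting or Brouwerian algebra whose dual omits some finite tree. Moreover, every embedding of a Heyting algebra of depth $n$ is a composite of $n$ regular monomorphisms, and this bound is optimal. On the other hand, the free $2$-generated algebra of a variety of Heyting algebras can be the domain of a non-surjective epimorphism. Thus, the infinite Beth property can fail for definitions in terms of two variables, although it never fails for one.
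\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a variety of algebras. A subalgebra $\A$ of $\B\in\K$ is \emph{$\K$-epic} if any two homomorphisms from $\B$ to a member of $\K$ that agree on $A$ are equal. The \emph{$\K$-epimorphisms} are the homomorphisms in $\K$ with a $\K$-epic image. When all of these are surjective, $\K$ has the \emph{ES property}.

The logical meaning of these notions is explained by Blok and Hoogland \cite{BH}. Suppose $\K$ algebraizes a logic, and $\Gamma$ is a set of formulas over disjoint sets $X$ and $Z$ of variables. Let $\B\in\K$ be presented by the generators $X\cup Z$ and the relations $\Gamma$, and let $\A$ be the subalgebra generated by $X$. Then $\Gamma$ defines $Z$ \emph{implicitly} in terms of $X$ iff $\A$ is $\K$-epic in $\B$, and \emph{explicitly} iff $\A=\B$. The ES property therefore amounts to the \emph{infinite Beth property}, which asks that all implicit definitions be explicit. For finite $Z$, this demand is met by all super-intuitionistic logics (Kreisel \cite{Kre}) and by all normal extensions of $\mathbf{K4}$ (Maksimova \cite{Mak}).

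Bezhanishvili, Moraschini and Raftery \cite[Thms.\,5.3, 5.4, 6.1]{BMR} proved that every variety of Heyting or Brouwerian algebras \emph{of finite depth} has the ES property, and they found a locally finite variety that lacks it. Moraschini, Raftery and Wannenburg \cite{MRW} extended the positive result to varieties of subidempotent residuated lattices of finite depth, whose finitely subdirectly irreducible (FSI) members are negatively generated. Moraschini and Wannenburg \cite{MW} refuted the ES property for the Heyting algebras of width at most $n$, for each $n\geq2$, and decided it for all subvarieties of the Kuznetsov--Ger\v{c}iu variety.

The finite depth theorems bound the chains of prime filters throughout a variety. We show here that only the \emph{domain} of the epimorphism matters, and that no bound is needed. Call an algebra \emph{Noetherian} if its prime filters satisfy the ascending chain condition. In an arbitrary variety of Heyting or Brouwerian algebras, every epimorphism with a Noetherian domain is surjective (Theorem~\ref{main} and Corollary~\ref{heyting}). The argument also covers the algebras of \cite{MRW} and, with one further idea, all K4-algebras (Theorem~\ref{modal}). In particular, all locally finite varieties of K4-algebras have the ES property. A quantitative form of the finite depth theorem, with an optimal bound, is given in Theorem~\ref{steps}.

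We then ask whether the chain condition is the right one. Call a Heyting or Brouwerian algebra \emph{fully saturated} if, in every variety containing it, all epimorphisms with that domain are onto. If the dual of $\A$ omits some finite tree (for instance, if $\A$ has finite width), then
\begin{center}
$\A$ is fully saturated iff it is Noetherian
\end{center}
(Theorem~\ref{converse}). The unrestricted equivalence is false, even within proper subvarieties (Example~\ref{intervals}), and we do not characterize the fully saturated algebras whose duals contain all finite trees. Finally, Theorem~\ref{free} sharpens the counter-example of \cite{BMR}: the domain can be free on two generators, and two is the least possible number.

\section{Skeletons and Duality}

We use Esakia duality as presented in \cite[Sec.\,3]{BMR}. Thus, $\A_*$ is the Esakia space of a Heyting algebra $\A$, or the pointed Esakia space of a Brouwerian one, and $X^*$ is the algebra of a space $X$. Homomorphic images correspond to closed up-sets. A homomorphism is onto iff its dual is injective, and injective iff its dual is onto \cite[Lem.\,3.4]{BMR}. In an Esakia space, the down-set generated by an open set is open, so the closure of an up-set is an up-set. Also, monotone sequences converge.

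The next definition, suggested by the use of negative cones in \cite{MRW}, lets us treat several signatures at once.

\begin{defn}
A congruence permutable variety is \emph{skeletal} if it has a unary term $\nu$, a constant term $e$ and three binary terms such that, in each of its members $\A$,
\begin{enumerate}
\item $\nu[A]$ is a Brouwerian algebra $\A^s$ (the \emph{skeleton} of $\A$) under the three term operations, with greatest element $e$, and
\item $\theta\mapsto\{u\in A^s:\langle u,e\rangle\in\theta\}$ is an isomorphism from the congruence lattice of $\A$ onto the filter lattice of $\A^s$.
\end{enumerate}
\end{defn}

\begin{exmp}
The following varieties are skeletal.
\begin{enumerate}
\item Brouwerian algebras, Heyting algebras, and their expansions by operations compatible with all congruences. Here, $\nu(x)=x$.
\item Commutative residuated lattices satisfying $(x\wedge e)^2\approx x\wedge e$, with or without involution or bounds. These are called \emph{subidempotent}. Here, $\nu(x)=x\wedge e$ and the skeleton is the negative cone \cite{MRW}.
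\item \emph{K4-algebras}, i.e., modal algebras satisfying $\Diamond\Diamond x\leq\Diamond x$. Here, $\nu(x)=x\wedge\Box x$ and the skeleton consists of the \emph{open} elements, with implication $\nu(\neg x\vee y)$.
\end{enumerate}
\end{exmp}

For a filter $G$ of $\A^s$, let $\theta_G$ be the corresponding congruence, and write $\A/G$ for $\A/\theta_G$. Then $(\A/G)^s\cong\A^s/G$. A \emph{prime} of $\A$ is a prime filter of $\A^s$, where the improper filter counts as prime. If $y$ is a proper prime, then $\A/y$ is FSI. We say that $\A$ is \emph{Noetherian} if it has no infinite strictly ascending chain of primes. The \emph{depth} of $\A$ is the supremum of the sizes of its finite chains of proper primes, and the depth of a prime $y$ is that of $\A/y$.

Let $\A$ be a subalgebra of $\B$. A prime $x$ of $\B$ \emph{lies over} the prime $y=x\cap A^s$ of $\A$. In this case, $\theta_x$ restricts to $\theta_y$, so the image of the natural map $\A\to\B/x$ is isomorphic to $\A/y$. If $\A$ is $\K$-epic in $\B$, then its image in any quotient of $\B$ is clearly $\K$-epic as well.

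\begin{lem}\label{duality}
Let $\A$ be a subalgebra of $\B$ in a skeletal variety, and let $y$ be a prime of $\A$.
\begin{enumerate}
\item Some prime $x$ lies over $y$. For any such $x$, and any prime $y'\supseteq y$, some prime $x'\supseteq x$ lies over $y'$.
\item If only one prime lies over each prime of $\A$, then $\A^s=\B^s$.
\item If only one prime lies over each prime $y'\supsetneq y$, then there is an $x$ over $y$ such that the image of $\A$ in $\B/x$ contains $(\B/x)^s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), apply duality to the inclusion $\A^s\to\B^s$. For (iii), Zorn's Lemma gives a maximal prime $x$ over $y$. The primes properly containing $x$ lie over primes properly containing $y$. So, distinct primes containing $x$ lie over distinct primes of $\A$. This says that the dual of $\A^s\to\B^s/x$ is injective.
\end{proof}

\section{Epimorphisms in Skeletal Varieties}

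In this section, $\K$ is a skeletal variety and $\A$ is a subalgebra of $\B\in\K$. The \emph{dominion} $\dom(\A,\B)$, in the sense of Isbell \cite{Isb}, is the subalgebra of all $b\in B$ such that any two $\K$-morphisms from $\B$ to a single algebra agree at $b$, provided that they agree on $A$.

Call a prime $y$ of $\A$ \emph{good} if $\A\to\B/x$ is onto for some $x$ over $y$, and \emph{bad} otherwise. The first lemma uses a retraction; a similar device occurs in the study of the finite Beth property by Carai, Kurtzhals and Moraschini \cite[Sec.\,3]{CKM}.

\begin{lem}\label{retract}
If $y$ is good, then all primes over $y$ have the same intersection with $\dom(\A,\B)$. In particular, if $\A$ is $\K$-epic in $\B$, then only one prime lies over $y$.
\end{lem}

\begin{proof}
Let $x$ and $x'$ lie over $y$, where $\A\to\B/x$ is onto. The composite
\[
r\colon\ \B\longrightarrow\B/x\cong\A/y\longrightarrow\B/x'
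\]
has kernel $\theta_x$. It agrees with the natural map $\pi\colon\B\to\B/x'$ on $A$, and hence on the dominion. For $u\in B^s$ in the dominion, therefore, $u\in x$ iff $r(u)=r(e)$, iff $\pi(u)=\pi(e)$, iff $u\in x'$.
\end{proof}

Next comes a patching argument of Chinese remainder type. (Compare Campercholi's reduction of the ES property to FSI algebras \cite[Thm.\,6.8]{Cam}.)

\begin{lem}\label{patch}
If $\A$ is $\K$-epic in $\B$ and all of its primes are good, then $\A=\B$.
\end{lem}

\begin{proof}
By Lemmas~\ref{retract} and \ref{duality}(ii), $\A^s=\B^s$, and $\A\to\B/x$ is onto for every prime $x$. For $u\in B^s$, let $\theta_u$ be the congruence of $\B$ given by the principal filter of $u$. Then $\theta_{u\wedge v}=\theta_u\vee\theta_v$ and $\theta_{u\vee v}=\theta_u\cap\theta_v$, and the same holds for the restrictions to $\A$. Fix $b\in B$, and let
\[
I=\{u\in B^s: \langle a,b\rangle\in\theta_u\text{ for some }a\in A\}.
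\]
This down-set meets every prime $x$, because $\theta_x=\bigcup_{u\in x}\theta_u$.

Suppose $\langle a,b\rangle\in\theta_u$ and $\langle a',b\rangle\in\theta_v$, where $a,a'\in A$. Then $\langle a,a'\rangle\in\theta_{u\wedge v}$. As $\A$ is congruence permutable, some $a''\in A$ satisfies $\langle a,a''\rangle\in\theta_u$ and $\langle a'',a'\rangle\in\theta_v$. Consequently, $\langle a'',b\rangle\in\theta_{u\vee v}$. So, $I$ is an ideal. By the prime filter theorem, $e\in I$. Since $\theta_e$ is the identity relation, $b\in A$.
\end{proof}

We say that $\K$ has the \emph{skeletal ES property} if no FSI member of $\K$ has a proper $\K$-epic subalgebra containing its skeleton. Our main positive result follows.

\begin{thm}\label{main}
Let $\K$ be a skeletal variety with the skeletal ES property. If $\A$ is $\K$-epic in $\B\in\K$, then every bad prime of $\A$ is properly contained in another. Consequently, every $\K$-epimorphism with a Noetherian domain is surjective.
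\end{thm}

\begin{proof}
Suppose all primes properly containing $y$ are good. By Lemmas~\ref{retract} and \ref{duality}(iii), there is an $x$ over $y$ such that the image of $\A$ in $\B/x$ contains the skeleton. This image is $\K$-epic, and $\B/x$ is FSI or trivial, so the image is all of $\B/x$. Thus, $y$ is good, proving the first claim.

The image of an epimorphism with a Noetherian domain is a Noetherian epic subalgebra. By the first claim it has no bad prime, so Lemma~\ref{patch} applies.
\end{proof}

\begin{cor}\label{heyting}
Epimorphisms with Noetherian domains are surjective in
\begin{enumerate}
\item every variety of Heyting or Brouwerian algebras, or of compatible expansions of these, and
\item every variety of subidempotent residuated lattices whose FSI members are generated by their negative cones.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, the FSI algebras are generated by their skeletons.
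\end{proof}

This includes \cite[Thms.\,5.3, 5.4, 7.2(ii)]{BMR} and the main theorem of \cite{MRW}. More generally, a skeletal variety of finite depth has the ES property iff it has the skeletal ES property. Depth can also be measured from an arbitrary subvariety, instead of the trivial one.

\begin{cor}\label{relative}
Let $\K$ have the skeletal ES property, and let $\mathsf{M}$ be a subvariety with the ES property. Suppose there is an $n$ such that $\B/x_n\in\mathsf{M}$ whenever $x_0\subsetneq\dots\subsetneq x_n$ are primes of some $\B\in\K$. Then $\K$ has the ES property.
\end{cor}

\begin{proof}
A proper $\K$-epic subalgebra $\A$ of $\B\in\K$ would have bad primes $y_0\subsetneq\dots\subsetneq y_n$, by Lemma~\ref{patch} and Theorem~\ref{main}. Lemma~\ref{duality}(i) lifts these to a chain $x_0\subsetneq\dots\subsetneq x_n$. The image of $\A$ in $\B/x_n\in\mathsf{M}$ is then $\mathsf{M}$-epic, whence $y_n$ is good, a contradiction.
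\end{proof}

For example, the Heyting algebras satisfying $\neg v\vee\neg\neg v\approx\top$ form a variety $\mathsf{KC}$ that has the ES property \cite{GM} and is not locally finite. Put $k_0=\neg v\vee\neg\neg v$ and $k_{n+1}=v_n\vee(v_n\to k_n)$. If $x\subsetneq x'$ are primes and $k_n$ takes a value outside $x'$, then $k_{n+1}$ takes a value outside $x$ when $v_n$ is chosen in $x'\sm x$. So, by Corollary~\ref{relative}, every variety containing $\mathsf{KC}$ and satisfying some $k_n\approx\top$ has the ES property.

\section{Dominions and Depth}

A \emph{regular monomorphism} is an equalizer of two morphisms. Given a subalgebra $\A$ of $\B\in\K$, define
\[
\B_0=\B\quad\text{and}\quad\B_{k+1}=\dom(\A,\B_k).
\]
Each inclusion $\B_{k+1}\to\B_k$ is regular, because $\K$ is closed under products. If $\A=\C_m\leq\dots\leq\C_0=\B$ is any chain of regular inclusions, then $B_k\subseteq C_k$ for all $k\leq m$, by induction. Thus, $\A\to\B$ is a composite of $m$ regular monomorphisms iff $\B_m=\A$.

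The case $m=1$ is the demand made by the \emph{strong} ES property, which only finitely many varieties of Heyting algebras possess \cite{GM}. At the other extreme, $\A$ is epic iff $\B_m=\B$ for all $m$. The next result is therefore a quantitative form of \cite[Thm.\,5.3]{BMR}.

\begin{thm}\label{steps}
Let $n\geq1$. In any variety of Heyting algebras, an embedding whose domain has depth at most $n$ is a composite of $n$ regular monomorphisms. There is a finitely generated variety of depth $n$ in which $n-1$ do not suffice.
\end{thm}

\begin{proof}
We claim that only one prime of $\B_k$ lies over each prime of $\A$ of depth at most $k$. For $k=0$, this holds because a prime containing $\bot$ is improper. Assume it for $k$, and let $y$ have depth at most $k+1$. By Lemma~\ref{duality}(iii), $y$ is good with respect to $\B_k$. By Lemma~\ref{retract}, all primes of $\B_k$ over $y$ have the same intersection with $B_{k+1}$. Every prime of $\B_{k+1}$ over $y$ is such an intersection, so the claim follows. Taking $k=n$, we get $\B_n=\A$ from Lemma~\ref{duality}(ii).

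For the second assertion, let $X$ be the poset of triples $(k,i,s)$, with \emph{level} $k\in\{1,\dots,n\}$ and $i,s\in\{0,1\}$, in which the covers of $(k+1,i,s)$ are
\[
(k,s,0),\qquad(k,s,1),\qquad(k,1-s,0),
\]
and the points of level $1$ are maximal. Let $X_m$ result from identifying $(k,i,0)$ with $(k,i,1)$ whenever $k\leq m$. The natural maps $X=X_0\to\dots\to X_n$ are Esakia morphisms. Put $\B=X^*$, $\A=X_n^*$ and $\K=\mathbb{V}(\B)$.

If $g$ is a morphism of finite spaces and $w$ is maximal in its $g$-fibre, then each cover of $g(w)$ is the image of a cover of $w$. By J\'onsson's Theorem, therefore, the dual $W$ of a subdirectly irreducible member of $\K$ is finite, and each of its points has at most three covers.

Let $g_1,g_2\colon W\to X_m$ have the same composite into $X_n$. Suppose they differ at a point sent to level $k+1$, where $k>m$. By symmetry, $g_1(w)=(k+1,i,0)$ and $g_2(w)=(k+1,i,1)$ for some $w$, which we choose maximal. As levels are antichains, $w$ is maximal in both of its fibres. So, $w$ has covers sent by $g_1$ to $(k,0,0)$ and $(k,0,1)$, and covers sent by $g_2$ to $(k,1,0)$ and $(k,1,1)$. These four covers are distinct, since $g_1$ and $g_2$ agree in the first two co-ordinates. This is impossible.

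Hence, $g_1$ and $g_2$ have the same composite into $X_{m+1}$, which shows that $X_{m+1}^*\subseteq\dom(\A,X_m^*)$. By induction, $X_m^*\subseteq B_m$ for all $m\leq n$. In particular, $\B_{n-1}\neq\A$.
\end{proof}

\section{Transitive Modal Algebras}

K4-algebras are dual to transitive descriptive frames $\langle X,R\rangle$; see \cite{CZ}. We identify elements with clopen sets, and use $\up$ for the reflexive closure of $R$. Two points are in the same \emph{cluster} iff they belong to the same open elements. The proper primes correspond to the clusters, and the quotient by the prime of $x$ is dual to $\up x$. Clusters are closed, and every non-empty closed set has a point that is maximal up to cluster equivalence.

\begin{lem}\label{cluster}
Let $\K$ be a variety of K4-algebras, and let $\A$ be $\K$-epic in $\B\in\K$. Then the dual $h$ of the inclusion is injective on each cluster.
\end{lem}

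\begin{proof}
Suppose $d_1\neq d_2$ are in one cluster and $h(d_1)=h(d_2)$, so each $a\in A$ contains both points or neither. Passing to the quotient dual to $\up d_1$, we may assume that $d_1Rx$ and $d_2Rx$ for all $x$. If both points are isolated, then transposing them yields a non-identity automorphism of $\B$ fixing $A$, which is impossible. So, assume that $d_1$ is not isolated.

Let $\Sigma$ be a finite subset of $B$, and let $\Sigma'=\Sigma\cup\{\Diamond b:b\in\Sigma\}$. Choose a clopen $M\ni d_1$ that is contained in, or disjoint from, each member of $\Sigma'$. Choose a non-empty clopen $M'\subseteq M\sm\{d_1\}$, and put $N=(M\sm M')\cap\Diamond M'$, so $d_1\in N$. Define a Boolean endomorphism of $\B$ by
\[
\varphi_\Sigma(b)=\begin{cases}b\cup N&\text{if }d_2\in b,\\ b\sm N&\text{if }d_2\notin b.\end{cases}
\]
It fixes each member of $\Sigma'$ that contains both or neither of $d_1,d_2$. In particular, it fixes the members of $A\cap\Sigma$, and it fixes $\Diamond b$ for all $b\in\Sigma$.

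We check that $\Diamond\varphi_\Sigma(b)=\Diamond b$ for the remaining $b\in\Sigma$ too. If $b$ contains $d_2$ but not $d_1$, then $N\subseteq M\subseteq\Diamond b$, so $\Diamond N\subseteq\Diamond b$, by transitivity. If $b$ contains $d_1$ but not $d_2$, then $M'\subseteq b\sm N$, so $\Diamond N\subseteq\Diamond M'\subseteq\Diamond(b\sm N)$. In both cases, the equation follows. Thus, $\varphi_\Sigma(\Diamond b)=\Diamond\varphi_\Sigma(b)$ for all $b\in\Sigma$.

Take an ultrafilter $\mathcal{U}$ over the finite subsets of $B$ that contains $\{\Sigma:b\in\Sigma\}$ for each $b\in B$. Then $b\mapsto\langle\varphi_\Sigma(b)\rangle_\Sigma/\mathcal{U}$ is a homomorphism into an ultrapower of $\B$, agreeing with the diagonal embedding on $A$. The two maps differ at any $b$ containing $d_1$ but not $d_2$, because $d_1\notin\varphi_\Sigma(b)$ for all $\Sigma$. This is a contradiction.
\end{proof}

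\begin{thm}\label{modal}
In every variety of K4-algebras, epimorphisms with Noetherian domains are surjective. In particular, every locally finite variety of K4-algebras has the ES property.
\end{thm}

\begin{proof}
If an epic subalgebra contains all open elements, then each fibre of $h$ lies within a cluster, so $h$ is injective, by Lemma~\ref{cluster}. This establishes the skeletal ES property, and Theorem~\ref{main} applies. A variety of K4-algebras is locally finite iff it has finite depth, by the theorem of Segerberg and Maksimova \cite[Sec.\,12.4]{CZ}.
\end{proof}

The result on G\"odel algebras in \cite[Cor.\,5.7]{BMR} extends as well. Recall that, in a frame for $\mathbf{K4.3}$, the clusters in each $\up x$ form a chain.

\begin{thm}
Every variety of K4.3-algebras has the ES property.
\end{thm}

\begin{proof}
Let $\A$ be epic in $\B$, with dual map $h$. By Lemma~\ref{patch}, it suffices to show that $h$ is injective on each $\up x$. Otherwise, by Lemma~\ref{cluster}, $h(x_1)=h(x_2)$ for some $x_2$ in a cluster strictly above that of $x_1$. The cluster $C$ of $h(x_1)$ is then reflexive. The closed set $G=\up x_1\cap h^{-1}[C]$ has a last cluster $D$, and $x_1\notin D$. As $h$ is a morphism, $D$ is reflexive and $h[D]=C$. By Lemma~\ref{cluster}, $h|_D$ is a homeomorphism onto $C$.

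The closed sets $G$ and $\up D$ cover $\up x_1$ and intersect in $D$. Let $r$ be $(h|_D)^{-1}\circ h$ on $G$ and the identity on $\up D$. Then $r$ is continuous, and it is a morphism, because $r[R[z]]=\up D=R[r(z)]$ for $z\in G$. Now $h\circ r=h$ on $\up x_1$, while $r(x_1)\neq x_1$. This contradicts the fact that $\A$ is epic.
\end{proof}

\section{A Converse}

We return to Heyting and Brouwerian algebras. A \emph{tree} is a finite poset with a least element, in which each $\down t$ is a chain. A \emph{copy} of a poset is its image under an order embedding, and a space \emph{omits} a tree if it contains no copy of it. Two subsets are \emph{unrelated} if no point of one is comparable with a point of the other.

Omitting a tree with a root and $n+1$ leaves, and no other points, means having width at most $n$. In general, the dual of a Heyting algebra omits some tree iff the algebra satisfies an identity in $\to$ alone that fails in some Heyting algebra. This belongs to the theory of subframe logics \cite[Sec.\,11.3]{CZ}. We need only the following standard facts from that theory.

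\begin{lem}\label{trees}
Let $T$ be a tree and $X$ an Esakia space.
\begin{enumerate}
\item If $O\subseteq X$ is clopen, then the points $z$ such that $O\cap\up z$ contains a copy of $T$ form an open set.
\item If $T$ is not a chain, then the Heyting algebras whose duals omit $T$ form a variety, and so do the Brouwerian ones.
\item If $g\colon W\to X$ is a morphism and $\up g(w)$ contains a copy of a disjoint union of trees, then some subset of $\up w$ is mapped isomorphically onto that copy.
\end{enumerate}
\end{lem}

\begin{proof}
Given clopen up-sets $V_t$ ($t\in T$), put $U_t=V_t\sm\bigcup_{s\nleq t}V_s$. Any isotone $\iota\colon T\to X$ with $\iota(t)\in U_t$ for all $t$ is an embedding. Conversely, by Priestley separation, every embedding has this form for suitable $V_t$. Working down from the leaves, define clopen sets
\[
N_t=O\cap U_t\cap\textstyle\bigcap_{s\text{ covers }t}\down N_s.
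\]
If $r$ is the root, then $z\in\down N_r$ iff some such $\iota$ maps $T$ into $O\cap\up z$. This proves (i). When $O=X$, the complement $\beta_t$ of $\down N_t$ satisfies
\[
\beta_t=V_t\to\bigl(\textstyle\bigcup_{s\nleq t}V_s\cup\bigcup_{s\text{ covers }t}\beta_s\bigr).
\]
So, $\beta_r$ is given by a term in the $V_t$, not involving $\bot$ if $T$ is not a chain, and $\beta_r\approx\top$ defines the classes in (ii). For (iii), lift the points one at a time, from the roots upward; incomparabilities persist because $g$ is isotone.
\end{proof}

A \emph{staircase} in an Esakia space consists of points $e_0<e_1<\cdots$ and clopen down-sets $D_k$ such that $e_k\in D_k\subseteq\down e_{k+1}$ for all $k$.

\begin{lem}\label{staircase}
If an Esakia space omits some tree and has an infinite ascending chain, then some principal up-set, regarded as a subspace, has a staircase.
\end{lem}

\begin{proof}
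Let $y_0<y_1<\cdots$. Suppose there is a $j$ such that, in the subspace $\up y_j$, each $y_i$ ($i\geq j$) is interior to some $\down y_k$. Then a subsequence $e_0<e_1<\cdots$ has clopen neighbourhoods $N_k\subseteq\down e_{k+1}$ of $e_k$ in that subspace, and we take $D_k=\down N_k$. We may therefore assume the following.
\begin{itemize}
\item[$(*)$] For each $j$, there is an $i\geq j$ such that, for all $k$, every neighbourhood of $y_i$ contains a point $z\geq y_j$ with $z\nleq y_k$.
\end{itemize}
Let $T_0$ be a singleton, and let $T_{n+1}$ consist of a root below two unrelated copies of $T_n$. Every tree embeds in some $T_n$, so the next claim yields a contradiction.

\smallskip
\noindent\textbf{Claim.} \emph{For all $n$ and $j$, there is a $k\geq j$ such that $O\cap\up y_j$ contains a copy of $T_n$ whenever $O$ is a clopen down-set containing $y_k$.}
\smallskip

For $n=0$, take $k=j$. Assume the claim for $n$. Given $j$, choose $i$ by $(*)$. Let $m\geq i$ witness the claim for $n$ and $i$, and let $k\geq m+1$ witness it for $n$ and $m+1$. Consider a clopen down-set $O\ni y_k$.

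Choose a clopen down-set $O_1\subseteq O$ containing $y_m$ but not $y_{m+1}$. Then $O_1\cap\up y_i$ contains a copy of $T_n$. By Lemma~\ref{trees}(i) and $(*)$, there is a copy $C_1$ in $O_1\cap\up z$ for some $z\geq y_j$ with $z\nleq y_k$. Next, choose a clopen down-set $O_2\subseteq O$ containing $y_k$ but not $z$, and a copy $C_2$ of $T_n$ in $O_2\cap\up y_{m+1}$. As $z\notin O_2$ and $y_{m+1}\notin O_1$, the two copies are unrelated. Together with $y_j$, they form a copy of $T_{n+1}$ in $O\cap\up y_j$.
\end{proof}

We now attach a tower to a staircase. Towers of this general kind underlie the counter-examples in \cite{BMR,MW}, but here the base space is prescribed.

Let $Y$ have a staircase $e_k,D_k$, let $e_\infty=\lim e_k$, and let $T$ be a tree. Denote by $T^+$ the tree consisting of a root below six pairwise unrelated copies of $T$. Let $P$ be the ordinal sum $P_0<P_1<\cdots$, where each $P_n$ consists of three pairwise unrelated copies of $T$, and put $q=|P_n|$. Choose an isotone injection $h\colon P\to Y$ sending $P_n$ onto $\{e_{n(q+1)+i}:0\leq i<q\}$. Let $E_n=D_{n(q+1)+q-1}$ and $E_{-1}=E_{-2}=\emptyset$. The sets $E_n$ increase with $n$, and
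\begin{equation}\label{gap}
h[P_n]\subseteq E_n,\quad\text{while }y<h(p)\text{ for all }y\in E_n\text{ and }p\in P_{n+1}.
\end{equation}
On the disjoint union $X=Y\cup P$, keep the orders of $Y$ and $P$ and, for $y\in Y$ and $p\in P_n$, declare that
\[
p\leq y\iff h(p)\leq y,\qquad\qquad y\leq p\iff y\in E_{n-2}.
\]
Topologize $X$ by adding $P$ to $Y$ as a sequence of isolated points converging to $e_\infty$. Extend $h$ to $X$ by the identity on $Y$.

\begin{lem}\label{tower}\
\begin{enumerate}
\item $X$ is an Esakia space, and $h\colon X\to Y$ is a morphism that is onto but not injective.
\item If $W$ omits $T^+$ and $g_1,g_2\colon W\to X$ are morphisms with $h\circ g_1=h\circ g_2$, then $g_1=g_2$.
\item If $Y$ omits $T$, then $X$ omits $T^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (\ref{gap}), $y\leq p$ implies $y<h(p)$. So, $h$ is isotone and $\leq$ is antisymmetric. If $p\leq y\leq p'$, with $p\in P_m$ and $p'\in P_n$, then $h(p)\in E_{n-2}$, whence $m\leq n-2$ and $p<p'$. The other cases of transitivity hold because $h$ is isotone and the $E_n$ are increasing down-sets.

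Clearly, $X$ is a Stone space and $h$ is continuous. Each $\up x$ is closed, because it meets $Y$ in the up-set of $h(x)$, and it contains $e_\infty$ if it meets $P$. Let $U\subseteq X$ be clopen. The down-set of $U\cap Y$ in $X$ is the pre-image under $h$ of its down-set in $Y$, so it is clopen. If $U\cap P$ is infinite, then $e_\infty\in U$ and that down-set already includes $P$. Otherwise, we must add finitely many sets $\down p$. Each is the union of a finite subset of $P$ with some $E_{n-2}$, which is clopen in $X$ as it excludes $e_\infty$. Thus, $\down U$ is clopen. Finally, $h$ is a morphism, because $x\leq h(x)$ for all $x$ and $h$ fixes $Y$.

(ii) The non-singleton fibres of $h$ are the sets $\{p,h(p)\}$. If $g_1\neq g_2$, we may therefore assume that $g_1(w)=p$ and $g_2(w)=h(p)$, where $p\in P_n$. Now $P_{n+1}\subseteq\up p$ and $P_{n+2}\subseteq\up h(p)$. By Lemma~\ref{trees}(iii), $\up w$ has subsets $C_1,C_2$ that are mapped isomorphically onto $P_{n+1}$ by $g_1$ and onto $P_{n+2}$ by $g_2$, respectively.

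Let $u\in C_1$ and $p'=g_1(u)$. Then $g_2(u)\in\{p',h(p')\}$ and $g_2(u)\geq h(p)$. As $h(p)\notin E_{n-1}$, we have $h(p)\nleq p'$, so $g_2(u)=h(p')$. This point is incomparable with every $p''\in P_{n+2}$, because $h(p')\notin E_n$ and $h(p')<h(p'')$. Hence, $C_1$ and $C_2$ are unrelated. Together with $w$, they form a copy of $T^+$, a contradiction.

(iii) Consider six pairwise unrelated copies of $T$ in $X$. None lies within $Y$. Being connected, a copy meeting both $Y$ and $P$ contains a pair $p<y$ or a pair $y<p$, with $p\in P$ and $y\in Y$. At most one copy has a pair of the first kind: if $p<y$ and $p'<y'$, where $h(p)\leq h(p')$, then $p<y'$. At most one has a pair of the second kind, since the $E_n$ form a chain. So, four copies lie within $P$. Being unrelated, they lie in a single $P_n$, which has only $3|T|$ elements.
\end{proof}

\begin{thm}\label{converse}
Let $\A$ be a Heyting or Brouwerian algebra whose dual omits some tree. Then $\A$ is fully saturated iff it is Noetherian.
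\end{thm}

\begin{proof}
One direction is Corollary~\ref{heyting}. Suppose $\A_*$ omits $T$ and $\A$ is not Noetherian. By Lemma~\ref{staircase}, a principal up-set $Y$ of $\A_*$ has a staircase. Construct $h\colon X\to Y$ as above. In the Brouwerian case, the greatest element of $Y$ is greatest in $X$, so $X$ is pointed. Let $\K$ be the variety of algebras whose duals omit $T^+$. It contains $\A$, and by Lemma~\ref{tower} it contains $X^*$, and $h^*$ is a non-surjective $\K$-epimorphism. So is the composite $\A\to Y^*\to X^*$.
\end{proof}

\begin{cor}
A variety of Heyting algebras consists of fully saturated algebras iff it has finite depth.
\end{cor}

\begin{proof}
A variety of infinite depth contains all chains, and some chains are not Noetherian. Apply Theorem~\ref{converse} and Corollary~\ref{heyting}.
\end{proof}

\section{Two Counter-Examples}

The hypothesis on trees in Theorem~\ref{converse} cannot be dropped. An algebra generating the variety of all Heyting algebras is fully saturated, simply because that variety has the ES property. Our first example shows that it would not help to exclude such algebras.

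\begin{exmp}\label{intervals}
Let $Y$ be the set of convex subsets of $\omega$, including $\emptyset$, ordered by reverse inclusion and topologized as a closed subset of $2^\omega$. Principal up-sets are closed. The down-set generated by a non-empty basic clopen set $\{I:I\cap[0,n]=J\}$ is $\{I:I\supseteq J\}$, which is clopen. So, $Y$ is an Esakia space.

The chain $[0,\infty)<[1,\infty)<\cdots$ shows that $Y^*$ is not Noetherian. The finite intervals are dense in $Y$, and each has at most two covers. Hence, $Y^*$ lies in the proper variety of branching at most $2$; see \cite[Sec.\,2.5]{CZ}.

Nevertheless, $Y^*$ is fully saturated. Let $Z$ be a closed up-set of $Y$, let $Z^*$ be epic in $\B$, and let $h\colon\B_*\to Z$ be dual to the inclusion. By Theorem~\ref{main}, each finite $J\in Z$ is good, so a unique point $x_J$ lies over it. Let $I=[i,\infty)\in Z$. The set $U=\{x_J:J\subseteq I\text{ is finite}\}$ is an up-set, and so is its closure $\overline U$. For $j\geq i$, the descending sequence $x_{[j,n]}$ ($n\geq j$) converges to a point $x_j$ over $[j,\infty)$. The clopen set $h^{-1}[\{J\in Z:\min J=j\}]$ meets $U$ in just this sequence, so $x_j$ is the only point of $\overline U$ over $[j,\infty)$. Thus, $h$ is injective on $\overline U$, and hence on $\up x_i$. This shows that $I$ is good, and $\B=Z^*$, by Lemma~\ref{patch}.\qed
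\end{exmp}

Every $1$-generated Heyting algebra is Noetherian, since the dual of the Rieger--Nishimura lattice has only one point with an infinite up-set. By a theorem of Fine \cite{FinK4}, finitely generated Heyting algebras and K4-algebras in varieties of finite width are Noetherian too; see also \cite[Sec.\,10.4]{CZ}. Finite generation alone does not suffice, however.

\begin{thm}\label{free}
There is a variety $\K$ of Heyting algebras whose free $2$-generated algebra is a proper $\K$-epic subalgebra of a member of $\K$.
\end{thm}

\begin{proof}
We start with a variant of the frames used for incompleteness by Fine \cite{FinS4} and Shehtman \cite{She}. Let $Y_0$ have points $u_{n,i}$, $a_n$, $d_n$ ($n\in\omega$, $i<3$) and $\infty$, with the order generated by
\begin{gather*}
u_{n+1,i}<u_{n,j}\ \ (i\neq j),\qquad a_n<u_{n,i},\qquad \infty<u_{n,i},\\
d_n<a_n,\qquad d_n<d_{n+1},\qquad d_n<\infty.
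\end{gather*}
Topologize it as the one-point compactification of the discrete set $Y_0\sm\{\infty\}$. Each $\down u_{n,i}$ is cofinite and contains $\infty$, each $\down a_n$ and $\down d_n$ is finite and excludes $\infty$, and each infinite principal up-set contains $\infty$. So, $Y_0$ is an Esakia space, with a staircase $e_k=d_k$, $D_k=\down d_k$.

The $a_n$ form an antichain. The other points are covered by four chains, one being $\{d_n:n\in\omega\}\cup\{\infty\}$ and the others $\{u_{n,\,(n+c)\bmod3}:n\in\omega\}$ for $c<3$. Therefore, $Y_0$ omits the tree $T$ consisting of a root below five pairwise unrelated two-element chains.

\smallskip
\noindent\textbf{Claim 1.} \emph{$Y_0^*$ is generated by $\{u_{0,0}\}$ and $\{u_{0,1}\}$.}
\smallskip

The Boolean combinations of elements of a subalgebra are closed under $\down$, because $\down(U\sm V)$ is the complement of $U\to V$. Now $\{u_{0,2}\}$ is the complement of $\down u_{0,0}\cup\down u_{0,1}$ and, for $\{i,j,k\}=\{0,1,2\}$,
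\begin{gather*}
\{u_{n+1,i}\}=(\down u_{n,j}\cap\down u_{n,k})\sm\down u_{n,i},\\
\{a_n\}=\textstyle\bigcap_{l<3}\down u_{n,l}\sm\bigcup_{l<3}\down u_{n+1,l},\qquad \down d_n=\down a_n\cap\down a_{n+1}.
\end{gather*}
So, the generated subalgebra separates points, proving the claim.

Apply the construction preceding Lemma~\ref{tower} to $Y_0$ and $T$, obtaining $X_0=Y_0\cup P$. Put $\K=\mathbb{V}(X_0^*)$, so the duals of all members of $\K$ omit $T^+$. Let $\F$ be free in $\K$ on $v_0,v_1$. Sending $v_i$ to $\{u_{0,i}\}$, we identify $Y_0$ with a closed up-set of $Y=\F_*$, by Claim~1. Let $O$ be the clopen down-set
\[
\down(v_0\wedge\neg v_1)\cap\down(v_1\wedge\neg v_0)\cap\down(\neg v_0\wedge\neg v_1)
\]
of $Y$. It contains every $d_k$.

\smallskip
\noindent\textbf{Claim 2.} $O\subseteq Y_0$.
\smallskip

As $\F$ embeds in a power of $X_0^*$, the images of the morphisms $g\colon X_0\to Y$ have a dense union. Since $O$ is open and $Y_0$ is closed, it suffices to show that $g[X_0]=Y_0$ whenever $g[X_0]$ meets $O$. In that case, the three disjoint up-sets occurring in the definition of $O$ have non-empty pre-images, so each pre-image contains exactly one of the three maximal points of $X_0$. Every other point of $X_0$ is below two maximal points. Therefore, $g^{-1}[v_0]$ and $g^{-1}[v_1]$ are distinct singletons $\{u_{0,i}\}$ and $\{u_{0,j}\}$. Permuting second subscripts gives an automorphism of $X_0$, so $g$ is the composite of an automorphism and the canonical map $X_0\to Y_0$. This proves Claim~2.

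It follows that the sets $D_k$ are clopen down-sets of $Y$, so we have the same staircase in $Y$. Repeat the construction there, with the same $P$, obtaining $X=Y\cup P$. A principal up-set of $X$ whose least point belongs to $X_0$ is a closed up-set of $X_0$. Any other is a closed up-set of $Y$, as its least point lies in no $E_n$. Thus, $X^*$ is a subdirect product of homomorphic images of $X_0^*$ and $\F$, whence $X^*\in\K$. By Lemma~\ref{tower}(i) and (ii), $\F$ is a proper $\K$-epic subalgebra of $X^*$.
\end{proof}

In logical terms, Kreisel's theorem makes an implicit definition explicit when the set $Z$ of defined variables is finite. Corollary~\ref{heyting} and Theorem~\ref{free} settle what happens when the set $X$ of defining variables is bounded instead.

\begin{cor}
In every super-intuitionistic logic, an implicit definition of any set of variables in terms of one variable is explicit. In logics of finite width, the same holds for any finite number of defining variables. In some super-intuitionistic logic, it fails for two.
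\end{cor}

\begin{thebibliography}{99}

\bibitem{BMR} G. Bezhanishvili, T. Moraschini and J.G. Raftery, \emph{Epimorphisms in varieties of residuated structures}, J. Algebra \textbf{492} (2017), 185--211.

\bibitem{BH} W.J. Blok and E. Hoogland, \emph{The Beth property in algebraic logic}, Studia Logica \textbf{83} (2006), 49--90.

\bibitem{Cam} M. Campercholi, \emph{Dominions and primitive positive functions}, J. Symbolic Logic \textbf{83} (2018), 40--54.

\bibitem{CKM} L. Carai, M. Kurtzhals and T. Moraschini, \emph{Epimorphisms between finitely generated algebras}, arXiv:2402.14745.

\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford Logic Guides 35, Oxford University Press, 1997.

\bibitem{FinS4} K. Fine, \emph{An incomplete logic containing S4}, Theoria \textbf{40} (1974), 23--29.

\bibitem{FinK4} K. Fine, \emph{Logics containing K4. Part I}, J. Symbolic Logic \textbf{39} (1974), 31--42.

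\bibitem{GM} D.M. Gabbay and L. Maksimova, \emph{Interpolation and Definability: Modal and Intuitionistic Logics}, Oxford Logic Guides 46, Oxford University Press, 2005.

\bibitem{Isb} J.R. Isbell, \emph{Epimorphisms and dominions}, in: Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.

\bibitem{Kre} G. Kreisel, \emph{Explicit definability in intuitionistic logic}, J. Symbolic Logic \textbf{25} (1960), 389--390.

\bibitem{Mak} L.L. Maksimova, \emph{An analog of Beth's theorem in normal extensions of the modal logic K4}, Siberian Math. J. \textbf{33} (1992), 1052--1065.

\bibitem{MRW} T. Moraschini, J.G. Raftery and J.J. Wannenburg, \emph{Epimorphisms in varieties of subidempotent residuated structures}, Algebra Universalis \textbf{82} (2021); arXiv:1902.05011.

\bibitem{MW} T. Moraschini and J.J. Wannenburg, \emph{Epimorphism surjectivity in varieties of Heyting algebras}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1908.00287.

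\bibitem{She} V.B. Shehtman, \emph{On incomplete propositional logics}, Soviet Math. Dokl. \textbf{18} (1977), 985--989.

\end{thebibliography}

\end{document}
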